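\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\tikzset{Box/.style={very thick, rounded corners, fill=white}}
\tikzset{cable/.style={line width=3pt, rounded corners=5pt}}
\tikzset{single/.style={thick, rounded corners=4pt}}
\tikzset{num/.style={fill=white, draw, thin, rectangle, rounded corners=2pt,
                     inner sep=2pt, scale=.75}}

\begin{document}

\title[The diagrammatic symmetric enveloping algebra]
{On the diagrammatic symmetric enveloping algebra and the Jones tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
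We give a short proof of the theorem of Curran, Jones and Shlyakhtenko which
describes the symmetric enveloping algebra of a planar algebra subfactor by
diagrams. The diagrams are made to act on the standard Hilbert space of the
factor, where the theorem reduces to elementary properties of the Jones tower.
\end{abstract}

\maketitle

\section*{Introduction}

Guionnet, Jones and Shlyakhtenko \cite{gjs} realized every subfactor planar
algebra $\mc P$ as the standard invariant of a Jones tower
$M_0\subset M_1\subset\dotsb$, in which $M_k$ is the completion of an algebra
$Gr_k$ of boxes with free strings on top. Allowing free strings on the bottom as
well gives a larger algebra $Gr_k\boxtimes Gr_k$, again with a diagrammatic
trace. Curran, Jones and Shlyakhtenko \cite[Theorem 3.3]{cjs} proved that its
completion is the \textit{symmetric enveloping algebra}, in the sense of Popa
\cite{pop1,pop2}, of $M_{k-1}\subset M_k$:
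\begin{equation*}
 M_k\boxtimes M_k\simeq M_k\boxtimes_{e_{k-1}}M_k^{op}\qquad(k\geq1). \tag{$*$}
\end{equation*}

Their proof has three stages. First, positivity of the trace and boundedness of
multiplication are obtained by adapting the change of basis and the norm
estimates of \cite{jsw}. Next, Popa's abstract characterization identifies a
subalgebra of $M_k\boxtimes M_k$ with the right side of $(*)$. Finally, to show
that this subalgebra is everything, they invert a free Poisson element, construct
from it isomorphisms between each level $k$ and a corner of the next, and factor
a given diagram at a sufficiently high level. The later papers known to us, such
as \cite{cur,bj,bro}, quote $(*)$ from \cite{cjs}. Positivity has a second proof,
by means of graph planar algebras \cite{cds}.

In this paper we prove $(*)$ by writing down the isomorphism. Popa's algebra is
the tracial completion of the $C^*$-algebra generated on $L^2(M_k)$ by left
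multiplications, right multiplications and the Jones projection. We let
$Gr_k\boxtimes Gr_k$ act on the same space. A box with $2t$ bottom strings can be
read as an element of $M_{2k+t}$, and the action is then given by a conditional
expectation in the tower. It takes values in Popa's $C^*$-algebra because a basic
construction $\langle M,e\rangle$ is spanned by $MeM$, and it preserves the trace
by an averaging argument. Positivity, boundedness and $(*)$ all follow at once.
We need no change of basis, no free probability, no compressions and no
uniqueness theorem, and $k$ stays fixed throughout.

Several of the ingredients are borrowed. The action is a planar form of the
operation $(a\otimes b^{op})\#\xi=a\xi b$ of free analysis; compare the
diagrammatic calculus of \cite{cds}. For $t=0$ it is the usual action of
$M_{2k}$ on $L^2(M_k)$ \cite{pp2}. Bottom strings are already bent to the sides
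in the proofs of \cite[Theorem 3.3 and Corollary 3.6]{cjs}. The ideas of studying
the enveloping algebra through the tower, and of determining its trace by
averaging over unitaries, are Popa's \cite{pop1,pop2}.

Section \ref{sec:background} fixes notation and states the results that we
quote. The action is constructed in Section \ref{sec:action}. In Section
\ref{sec:main} we prove $(*)$, and then check that the diagrammatic trace is
faithful.

\section{The tower of a planar algebra}\label{sec:background}

Let $\mc P=(P_n)_{n\geq0}$ be a subfactor planar algebra \cite{jon} of modulus
$\delta>1$ and arbitrary depth. In particular $\mc P$ is spherical, so closed
diagrams may be isotoped on the sphere. Boxes are marked at the top left corner,
which is unshaded; for the other shading, replace $\mc P$ by its dual. A thick
line stands for parallel strings, and side strings are numbered from the top down.

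Write $P_{s,n}$ for $P_{s+n}$, drawn with $2s$ strings on top and $n$ on each
side, and put $Gr_n=\bigoplus_{s\geq0}P_{s,n}$. This is a $*$-algebra, in which
the adjoint $x^\dagger$ is the left-right mirror image of $x$. Its product and
trace are
\begin{equation*}
\begin{tikzpicture}[scale=.7]
 \node[left] at (-.6,.5) {$xy=$};
 \draw[cable] (-.5,.5)--(4,.5);
 \draw[cable] (.75,1)--(.75,1.5); \draw[cable] (2.75,1)--(2.75,1.5);
 \draw[Box] (0,0) rectangle (1.5,1); \node at (.75,.5) {$x$};
 \draw[Box] (2,0) rectangle (3.5,1); \node at (2.75,.5) {$y$};
 \begin{scope}[xshift=10cm]
  \node[left] at (-.7,.5) {$\tau_n(x)=\delta^{-n}\cdot$};
  \draw[cable] (0,.5)--(-.5,.5)--(-.5,-.4)--(2.3,-.4)--(2.3,.5)--(1.8,.5);
  \draw[cable] (.9,1)--(.9,1.3);
  \draw[Box] (0,0) rectangle (1.8,1); \node at (.9,.5) {$x$};
  \draw[Box] (0,1.3) rectangle (1.8,2); \node[scale=.8] at (.9,1.65) {$\sum TL$};
 \end{scope}
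\end{tikzpicture}
\end{equation*}
where $\sum TL$ is the sum of all non-crossing pairings. We embed $Gr_n$ in
$Gr_{n+1}$ by adding a horizontal string underneath. For $j\geq1$, let
$U_j\in P_{0,j+1}$ be the Temperley-Lieb diagram which joins strings $j$ and
$j+1$ on each side and is otherwise horizontal.

\begin{theorem}[\cite{gjs}; see also \cite{jsw,ks}]\label{tower}
Each $\tau_n$ is a faithful tracial state, and the GNS completion of $Gr_n$ is a
II$_1$ factor $M_n$. For $j\geq1$ the inclusion $M_{j-1}\subset M_j$ is extremal
of index $\delta^2$, and its basic construction is $M_{j+1}$, with Jones
projection $\delta^{-1}U_j$. The standard invariant is $\mc P$: for $k\leq n$,
the algebra $M_k'\cap M_n$ consists of the elements of $P_{0,n}$ whose first $k$
strings run straight across.
\end{theorem}

On $Gr_n$, the conditional expectation $E_{M_k}$ closes the last $n-k$ strings
underneath and divides by $\delta^{n-k}$, since this map is $Gr_k$-bimodular and
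preserves the trace.

We use two standard facts about a finite index inclusion $N\subset M$ of II$_1$
factors \cite[Section 1]{pp1}. There is a finite \textit{basis} $m_i\in M$, with
$y=\sum_i m_iE_N(m_i^*y)$ for all $y\in M$; and
$\langle M,e_N\rangle=\spn Me_NM$, with no closure taken. The second fact gives
\begin{equation}\label{span}
 M_{n+1}=\spn\, M_n\,U_nU_{n-1}\dotsm U_j\,M_j\qquad(1\leq j\leq n).
\end{equation}
Indeed, it is the case $j=n$. To pass from $j$ to $j-1$, substitute
$M_j=\spn M_{j-1}U_{j-1}M_{j-1}$ and note that $M_{j-1}$ commutes with
$U_j,\dotsc,U_n$.

Finally we recall the definition of the right side of $(*)$. Let $J$ be the
canonical conjugation of $L^2(M)$, so that $Jb^*J$ is right multiplication by
$b\in M$, and let $e_N$ be the projection onto $L^2(N)$.

\begin{theorem}[{\cite{pop1}, \cite[Section 2]{pop2}}]\label{popa}
If $N\subset M$ is an extremal inclusion of II$_1$ factors of finite index, then
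$C^*(M,e_N,JMJ)\subset\mc B(L^2(M))$ has a unique tracial state $\tr$. In the GNS
representation of $\tr$ it generates a II$_1$ factor, the symmetric enveloping
algebra $M\boxtimes_{e_N}M^{op}$.
\end{theorem}

Only the existence of $\tr$ will be needed to construct the isomorphism.

\section{An action on the standard Hilbert space}\label{sec:action}

From now on fix $k\geq1$. Put $M=M_k$, and let $e=e_{k-1}$ be the projection of
$L^2(M)$ onto $L^2(M_{k-1})$.

Let $B_t=\bigoplus_{s\geq0}P_{s+t+2k}$, where the summands are drawn with $2s$
strings on top, $2t$ on the bottom and $2k$ on each side. The algebra
$Gr_k\boxtimes Gr_k$ of \cite{cjs} is $B=\bigoplus_{t\geq0}B_t$. As before, the
product joins boxes side by side and $\dagger$ is the mirror image. The functional
$\tau_k\boxtimes\tau_k$ is defined by the first picture below. The second
defines a linear bijection $x\mapsto\hat x$ from $B_t$ onto $Gr_{2k+t}$.
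\begin{equation*}
\begin{tikzpicture}[scale=.7]
 \node[left] at (-.7,.5) {$(\tau_k\boxtimes\tau_k)(x)=\delta^{-2k}\cdot$};
 \draw[cable] (0,.5)--(-.5,.5)--(-.5,-1.4)--(2.3,-1.4)--(2.3,.5)--(1.8,.5);
 \draw[cable] (.9,-.3)--(.9,1.3);
 \draw[Box] (0,0) rectangle (1.8,1); \node at (.9,.5) {$x$};
 \draw[Box] (0,1.3) rectangle (1.8,2); \node[scale=.8] at (.9,1.65) {$\sum TL$};
 \draw[Box] (0,-1) rectangle (1.8,-.3); \node[scale=.8] at (.9,-.65) {$\sum TL$};
 \begin{scope}[xshift=7.5cm]
  \node[left] at (-1.5,.3) {$\hat x=$};
  \draw[cable] (-1.4,.5)--(3.2,.5); \draw[cable] (.9,1)--(.9,1.7);
  \draw[cable] (.5,0)--(.5,-.6)--(-1.4,-.6);
  \draw[cable] (1.3,0)--(1.3,-.6)--(3.2,-.6);
  \draw[Box] (0,0) rectangle (1.8,1); \node at (.9,.5) {$x$};
  \node[num] at (-.7,.5) {$2k$}; \node[num] at (2.5,.5) {$2k$};
  \node[num] at (-.7,-.6) {$t$}; \node[num] at (2.5,-.6) {$t$};
 \end{scope}
\end{tikzpicture}
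\end{equation*}
We do not assume that $\tau_k\boxtimes\tau_k$ is positive.

As an algebra, $B_0=Gr_{2k}$. It therefore contains $Gr_k$, and also the
projection $\mathbf f=\delta^{-1}U_k$. For $b\in Gr_k$, let $b^{op}\in B$ be $b$
rotated by $180^\circ$, with $k$ horizontal strings added above it. These elements
form a subalgebra $Gr_k^{op}$ of $B$.

For $x\in B_t$ and $\xi\in Gr_k$, define $x\#\xi\in Gr_k$ by
\begin{equation*}
\begin{tikzpicture}[scale=.7]
 \node[left] at (-1.4,.9) {$x\#\xi=$};
 \draw[cable] (-1.2,1.6)--(4.2,1.6)--(4.2,.4)--(1.5,.4);
 \draw[cable] (.75,2)--(.75,2.7); \draw[cable] (3.1,2)--(3.1,2.7);
 \draw[cable] (.75,0)--(.75,-.5)--(4.9,-.5)--(4.9,2.7);
 \draw[cable] (0,.4)--(-.6,.4)--(-.6,-1.2)--(5.6,-1.2)--(5.6,1.6)--(6.4,1.6);
 \draw[Box] (0,0) rectangle (1.5,2); \node at (.75,1) {$x$};
 \draw[Box] (2.5,1.15) rectangle (3.7,2.05); \node at (3.1,1.6) {$\xi$};
 \node[num] at (-.6,1.6) {$k$}; \node[num] at (2,1.6) {$k$};
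 \node[num] at (2.8,.4) {$k$}; \node[num] at (2.8,-.5) {$2t$};
 \node[num] at (2.8,-1.2) {$k$};
\end{tikzpicture}
\end{equation*}

\begin{proposition}\label{action}
The formula $\pi(x)\xi=x\#\xi$ defines a unital $*$-homomorphism
$\pi:B\to\mc B(L^2(M))$ with the following properties.
\begin{enumerate}
\item $\pi(a)=a$ and $\pi(b^{op})=Jb^*J$ for $a,b\in Gr_k$, and
$\pi(\mathbf f)=e$.
\item For each $t\geq0$ there is a $\sigma$-weakly continuous $M$-bimodule map
$\pi_t:M_{2k+t}\to\mc B(L^2(M))$ such that $\pi(x)=\pi_t(\hat x)$ for $x\in B_t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Draw each $\xi\in Gr_k$ with its right strings bent underneath it, so that all
$2k$ side strings point left. Then $x\#\xi$ is formed by joining $x$ to the left
of $\xi$ and leading the bottom strings of $x$ around the right end to the top.
Hence $1\#\xi=\xi$ and $(xy)\#\xi=x\#(y\#\xi)$. Substituting in the picture gives
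$a\#\xi=a\xi$, $b^{op}\#\xi=\xi b$ and $\mathbf f\#\xi=E_{M_{k-1}}(\xi)$, which
is (1).

With the same convention, join $\eta^\dagger,x,\xi$ in a row, where
$\eta\in Gr_k$. The complement of this row in the sphere is a disc, and
$\delta^k\langle x\#\xi,\eta\rangle=\delta^k\tau_k(\eta^\dagger(x\#\xi))$ is the
sum over all non-crossing pairings of the free strings in that disc. The mirror
image of the row is $\xi^\dagger,x^\dagger,\eta$, so
$\overline{\langle x\#\xi,\eta\rangle}=\langle x^\dagger\#\eta,\xi\rangle$.

It remains to prove (2), which includes the boundedness of $\pi(x)$. For
$x\in B_t$, redraw $x\#\xi$ as
\begin{equation*}
\begin{tikzpicture}[scale=.7]
 \draw[cable] (-1.7,2)--(4.4,2)--(4.4,1)--(1.2,1);
 \draw[cable] (1.2,0)--(5.1,0)--(5.1,3.1);
 \draw[cable] (5.7,3.1)--(5.7,0)--(7.4,0)--(7.4,-.95)--(-.5,-.95)--(-.5,0)--(0,0);
 \draw[cable] (8.7,2)--(6.4,2)--(6.4,1)--(8.1,1)--(8.1,-1.65)--(-1.2,-1.65)
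              --(-1.2,1)--(0,1);
 \draw[cable] (.6,2.4)--(.6,3.1); \draw[cable] (2.5,2.4)--(2.5,3.1);
 \draw[Box] (0,-.4) rectangle (1.2,2.45); \node at (.6,1) {$\hat x$};
 \draw[Box] (2,1.55) rectangle (3,2.45); \node at (2.5,2) {$\xi$};
 \draw[thick,dashed,rounded corners] (3.8,-.4) rectangle (7,2.6);
 \node[num] at (-.9,2) {$k$}; \node[num] at (2.5,1) {$k$};
 \node[num] at (2.5,0) {$t$}; \node[num] at (2.5,-.95) {$t$};
 \node[num] at (2.5,-1.65) {$k$};
\end{tikzpicture}
\end{equation*}
The dashed box is a Temperley-Lieb diagram $\beta_t\in Gr_{2k+t}$, independent of
$x$ and $\xi$. The whole picture is the product $\hat x\xi\beta_t$ in $Gr_{2k+t}$
with its last $k+t$ strings closed underneath. We may therefore take
\begin{equation*}
 \pi_t(y)\xi=\delta^{k+t}E_M(y\,\xi\,\beta_t)\qquad(y\in M_{2k+t},\ \xi\in L^2(M)).
\end{equation*}
This is left multiplication by $y$ on $L^2(M_{2k+t})$, composed on either side
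with a fixed bounded left $M$-module map. So $\pi_t$ is $\sigma$-weakly continuous
and $M$-bimodular.
\end{proof}

\section{Identification with the symmetric enveloping algebra}\label{sec:main}

Let $\mc A\subset C^*(M,e,JMJ)$ be the algebra generated by $M$, $e$ and $JMJ$,
with no closure taken. We show first that $\pi$ maps into $\mc A$, and then that
it preserves the trace.

\begin{lemma}\label{range}
For all $t\geq0$ we have $\pi_t(M_{2k+t})\subset\mc A$. In particular
$\pi(B)\subset\mc A$.
\end{lemma}

\begin{proof}
We use induction on $t$. The map $\pi_0$ is multiplicative on $Gr_{2k}=B_0$, and
so on $M_{2k}$ by continuity. By \eqref{span}, $M_{2k}$ is generated as an algebra
by $M$, by $U_k=\delta\mathbf f$, and by the elements $U_j\in Gr_k^{op}$ with
$k<j<2k$. Proposition \ref{action} shows that $\pi_0$ sends all of these into
$\mc A$.

Assume the claim for $t$, and put $n=2k+t$ and $W=U_nU_{n-1}\dotsm U_{2k}$. Let
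$v\in B_1$ be obtained from the unit of $B$ by cutting its lowest string and
turning both cut ends down. Since $k\geq1$, we have $v\in Gr_k^{op}$, and so
$\pi(v)\in\mc A$. For $x\in B_t$,
\begin{equation*}
\begin{tikzpicture}[scale=.7]
 \node[left] at (-.8,1) {$xv=$};
 \draw[cable] (-.7,1.1)--(0,1.1); \draw[cable] (.7,-.6)--(.7,2.7);
 \draw[cable] (1.4,1.8)--(4.4,1.8);
 \draw[single] (1.4,.7)--(2.5,.7)--(2.5,-.6);
 \draw[single] (3.3,-.6)--(3.3,.7)--(4.4,.7);
 \draw[Box] (0,0) rectangle (1.4,2.2); \node at (.7,1.1) {$x$};
 \node[num] at (2.9,1.8) {$2k-1$};
 \begin{scope}[xshift=9cm]
  \node[left] at (-.8,1) {$\hat xW=$};
  \draw[cable] (-.7,1.1)--(0,1.1); \draw[cable] (.7,2.2)--(.7,2.7);
  \draw[cable] (1.4,1.8)--(4.8,1.8);
  \draw[cable] (1.4,1)--(2.7,1)--(3.3,-.1)--(4.8,-.1);
  \draw[single] (4.8,1.2)--(3.9,1.2)--(3.9,.6)--(4.8,.6);
  \draw[single] (1.4,.3)--(2.2,.3)--(2.2,-.5)--(-.7,-.5);
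  \draw[Box] (0,0) rectangle (1.4,2.2); \node at (.7,1.1) {$\hat x$};
  \node[num] at (3,1.8) {$2k-1$}; \node[num] at (4.1,-.1) {$t$};
 \end{scope}
\end{tikzpicture}
\end{equation*}
Each picture is the box $x$ with one new arc inserted just after its right string
number $2k-1$. Thus $\widehat{xv}=\hat xW$, and hence $\widehat{xvz}=\hat xWz$ for
$z\in B_0=Gr_{2k}$. As $\pi$ is multiplicative,
\begin{equation*}
 \pi_{t+1}(yWz)=\pi_t(y)\,\pi(v)\,\pi_0(z)
\end{equation*}
for $y\in Gr_n$ and $z\in Gr_{2k}$. By continuity in each variable separately,
this holds for $y\in M_n$ and $z\in M_{2k}$. The right side lies in $\mc A$, and
the elements $yWz$ span $M_{n+1}$ by \eqref{span}.
\end{proof}

Define a linear map $\mc E:B\to Gr_k$, taking $B_t$ into $P_{t,k}$, by closing off
the upper half of a box:
\begin{equation*}
\begin{tikzpicture}[scale=.7]
 \node[left] at (-1.5,1.3) {$\mc E(x)^{op}=\delta^{-k}\cdot$};
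 \draw[cable] (-1.3,3.5)--(3.1,3.5);
 \draw[cable] (0,1.1)--(-.6,1.1)--(-.6,2.8)--(2.4,2.8)--(2.4,1.1)--(1.8,1.1);
 \draw[cable] (-1.3,.3)--(3.1,.3); \draw[cable] (.9,-.5)--(.9,1.7);
 \draw[Box] (0,0) rectangle (1.8,1.4); \node at (.9,.7) {$x$};
 \draw[Box] (0,1.7) rectangle (1.8,2.4); \node[scale=.8] at (.9,2.05) {$\sum TL$};
 \node[num] at (2.4,3.5) {$k$}; \node[num] at (2.4,1.95) {$k$};
 \node[num] at (2.4,.3) {$k$};
\end{tikzpicture}
\end{equation*}
Applying $\tau_k$ to $\mc E(x)$ closes off the lower half, so
$\tau_k\circ\mc E=\tau_k\boxtimes\tau_k$ by sphericality.

\begin{lemma}\label{trace}
We have $\tr\circ\,\pi=\tau_k\boxtimes\tau_k$.
\end{lemma}

\begin{proof}
A II$_1$ factor has only one tracial state, so $\tr(a)=\tr(Ja^*J)=\tau_k(a)$ for
$a\in M$. Fix $t$ and put $n=2k+t$. By Lemma \ref{range} we may define
$\varphi=\tr\circ\,\pi_t$ on $M_n$. If $(m_i)$ is a basis of $M_n$ over $M$, then
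bimodularity and the Cauchy-Schwarz inequality give
\begin{equation*}
 |\varphi(y)|=\Bigl|\sum_i\tr\bigl(\pi_t(m_i)E_M(m_i^*y)\bigr)\Bigr|
 \leq\Bigl(\sum_i\|\pi_t(m_i)\|\,\|m_i\|\Bigr)\|y\|_2 .
\end{equation*}
Bimodularity also gives $\varphi(uyu^*)=\varphi(y)$ for unitaries $u\in M$. The
$\|\cdot\|_2$-closed convex hull of the elements $uyu^*$ contains
$E_{M'\cap M_n}(y)$, as its point of least norm. Therefore
$\varphi=\varphi\circ E_{M'\cap M_n}$.

Let $x\in B_t$ and $w=\mc E(x)^{op}$. Then $\hat w\in M'\cap M_n$. If
$z\in M'\cap M_n$, the first $k$ strings of $z$ run straight across by Theorem
\ref{tower}. In the diagram for $\tau_n(\hat xz)$ we can thus move these strings
around the sphere until they close over the top of $x$. This gives
$\tau_n(\hat xz)=\tau_n(\hat wz)$, where on the right $k$ extra loops cancel the
factor $\delta^{-k}$. Hence $E_{M'\cap M_n}(\hat x)=\hat w$, and
\begin{equation*}
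 \tr(\pi(x))=\varphi(\hat x)=\varphi(\hat w)=\tr\bigl(J\mc E(x)^*J\bigr)
 =\tau_k(\mc E(x))=(\tau_k\boxtimes\tau_k)(x).\qedhere
\end{equation*}
\end{proof}

\begin{theorem}\label{main}
Let $k\geq1$. Then $\tau_k\boxtimes\tau_k$ is a tracial state on
$Gr_k\boxtimes Gr_k$, whose GNS representation is by bounded operators. The von
Neumann algebra $M_k\boxtimes M_k$ which they generate admits a trace-preserving
isomorphism
\begin{equation*}
 M_k\boxtimes M_k\simeq M_k\boxtimes_{e_{k-1}}M_k^{op}
\end{equation*}
taking $a$, $b^{op}$ and $\mathbf f$ to the images of $a$, $Jb^*J$ and $e_{k-1}$,
for $a,b\in Gr_k$.
\end{theorem}

\begin{proof}
Let $S=M\boxtimes_eM^{op}$, and let $\lambda:C^*(M,e,JMJ)\to S$ be the GNS
representation of $\tr$. By the two lemmas, $\theta=\lambda\circ\pi$ is a unital
$*$-homomorphism $B\to S$ which pulls the trace of $S$ back to
$\tau_k\boxtimes\tau_k$. So $\tau_k\boxtimes\tau_k$ is a tracial state.

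The restrictions of $\lambda$ to $M$ and $JMJ$ preserve the trace, and hence are
normal. Since $\theta(B)$ contains $\lambda(Gr_k)$, $\lambda(J\,Gr_k\,J)$ and
$\lambda(e)$, it is weakly dense in $S$. Thus $\theta$ identifies the GNS Hilbert
space of $B$ with $L^2(S)$, and left multiplication by $x\in B$ with the bounded
operator $\theta(x)$. These operators generate $S$.
\end{proof}

In particular $M_k\boxtimes M_k$ is a II$_1$ factor, and the isomorphism carries
the von Neumann subalgebra generated by $Gr_k$ and $Gr_k^{op}$ onto
$M_k\vee M_k^{op}$. We finish by checking that no diagram is lost in the
completion.

\begin{corollary}
The trace $\tau_k\boxtimes\tau_k$ is faithful. Hence $\pi$ embeds
$Gr_k\boxtimes Gr_k$ in $\mc A$.
\end{corollary}

\begin{proof}
Suppose $(\tau_k\boxtimes\tau_k)(xx^\dagger)=0$, and let $y$ be the component of
$x$ in $B_t$. By Cauchy-Schwarz,
\begin{equation*}
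 \tau_k\bigl(b\,\mc E(xy^\dagger)\bigr)
 =(\tau_k\boxtimes\tau_k)(xy^\dagger b^{op})=0\qquad(b\in Gr_k).
\end{equation*}
Since $\tau_k$ is faithful, $\mc E(xy^\dagger)=0$. Taking the component in
$P_{2t,k}$ gives $\mc E(yy^\dagger)=0$. Now close the side strings of
$\mc E(yy^\dagger)$ and join its $4t$ top strings by nested arcs. On the sphere,
the result is $\delta^{k+t}\tau_{2k+t}(\hat y\hat y^\dagger)$. As $\tau_{2k+t}$ is
faithful, $y=0$. This holds for every $t$, so $x=0$. The last assertion follows
from Lemmas \ref{range} and \ref{trace}.
\end{proof}

\end{document}
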